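\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Local Search Algorithms for Weighted\\ and Submodular Matroid $k$-Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berman proved in 2000 that local search on {\em squared} weights approximates weighted $k$-set packing
within $(k+1)/2+\epsilon$. His argument needs a fixed graph of pairwise conflicts, and it has remained open whether
the same ratio can be attained, for every $k$, in the intersection of $k$ arbitrary matroids.
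We show that it can, even in the more general {\em matroid $k$-parity} problem with only an independence oracle.
Swaps that insert at most $k$ edges give ratio $(k+1)/2+\epsilon$, and swaps of a larger constant size give
ratio $k/2+0.35$, for every fixed $k\ge 3$. For four matroids, for example, the ratio drops from $3+\epsilon$ to $2.35$.

The same analysis gives ratio $k/2+1.35$ for monotone submodular objectives.
This is below Ward's bound of $(k+3)/2+\epsilon$, which was proved only for $k$-exchange systems.
All of our algorithms are deterministic.
\end{abstract}

\section{Introduction}

A maximum weight independent set in one matroid is found by the greedy algorithm, and
in two matroids by matroid intersection~\cite{Edmonds70}. Three matroids already express 3-dimensional matching
and directed Hamiltonian paths, so from that point on one must settle for approximation.
The best understood instances are the packing problems, in which infeasibility is always witnessed by a {\em pair}
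of items. This article asks how much of their theory survives when the witnesses are circuits of unbounded size.

We work with the following problem. The input is a matroid $M$ on a ground set $V$, given by an independence oracle,
and a family $E$ of $n$ pairwise disjoint nonempty subsets of $V$, called {\em edges}, each of size at most $k$.
For $F\subseteq E$ let $V(F)$ be the union of the edges in $F$. Call $F$ a {\em matching} if $V(F)$ is independent.
{\em Weighted matroid $k$-parity} asks for a matching of maximum weight under a given $w:E\rightarrow\mathbb{R}_{\ge 0}$.
In the {\em submodular} version the objective is a nonnegative monotone submodular function $f$ on $2^E$, given by a value oracle.
An algorithm has {\em ratio} $\rho$ if the optimum is at most $\rho$ times the value of its output.

Intersection of $k$ matroids is a special case: take their direct sum and let each edge consist of the $k$ copies of one item.
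The same construction captures {\em $k$-matchoids}, which have any number of matroids but each item in at most $k$ of them.
If all these matroids have rank one we obtain {\em $k$-set packing}.
Tables~\ref{tbl:weighted} and~\ref{tbl:submodular} list the bounds most relevant to ours.

\begin{table}[t]
\centering
\caption{\label{tbl:weighted}{\sc Linear Objectives}}
\medskip
\begin{tabular}{|c|l|lr|}
\multicolumn{1}{l}{Year} & \multicolumn{1}{l}{Authors} & \multicolumn{2}{l}{Ratio \& Notes}\\\hline
1998 & Arkin \& Hassin & $k-1$ & {\sc set packing}\\\hline
2000 & Berman & $(k+1)/2$ & {\sc set packing}\\\hline
2023 & Thiery \& Ward & $(k+1)/2-0.214$ & {\sc set packing}\\\hline
2026 & Wang, Yu \& Yu & $3/2$ & {\sc set packing}, $k=3$\\\hline
\multicolumn{4}{l}{}\\\hline
1976 & Jenkyns & $k$ & \\\hline
2010 & Lee, Sviridenko \& Vondr\'ak & $k-1$ & {\sc intersection}\\
     & & $k/2$ & {\sc unit weights}\\\hline
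2020 & Linhares, Olver, Swamy \& Zenklusen & $2$ & {\sc intersection}, $k=3$\\\hline
2025 & Singer \& Thiery & $(k+1)/(2\ln 2)$ & \\\hline
2026 & Feldman \& Ward & $(k+1)\ln 2$ & \\\hline
2026 & Singer \& Thiery & $k/2+o(k)$ & \\\hline
2026 & Cong \& Zhao & $k-1+1/k$ & {\sc matchoid}\\\hline
2026 & Hajiaghayi \& Mittal & $(1/4+\epsilon)k$ & {\sc matchoid}, $k\ge k_0(\epsilon)$\\\hline
\multicolumn{2}{|c|}{\bf new} & $k/2+0.35$ & $k\ge 3$\\\hline
\multicolumn{4}{l}{\parbox{5.8in}{\smallskip\emph{Note:} Bounds with no problem named hold for matroid $k$-parity.
Arbitrarily small additive terms are omitted.}}
\end{tabular}
\end{table}

\subsection{Algorithms for Set Packing}

Hurkens and Schrijver~\cite{HS89} showed that local search with swaps of constant size has ratio $k/2+\epsilon$
under unit weights. With arbitrary weights the same algorithm only achieves $k-1+\epsilon$~\cite{AH98}.
Berman~\cite{Berman00}, improving on Chandra and Halld\'orsson~\cite{CH01}, recovered most of the difference by letting the
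search maximize the sum of {\em squared} weights. His swaps are {\em claws}: at most $k$ sets that all conflict with one
set of the current solution. The resulting ratio of $(k+1)/2+\epsilon$ stood for two decades. It has since been lowered
several times, both for small and for large $k$; see~\cite{Neuwohner21,TW23,WYY26,TZ26,HM26}.

Feldman, Naor, Schwartz, and Ward~\cite{FNSW11} introduced {\em $k$-exchange systems}, in which any two solutions
admit a conflict graph of the kind these proofs use. Ward~\cite{Ward12} carried Berman's method over to such systems and to
submodular objectives, where it has ratio $(k+3)/2+\epsilon$. The class includes intersections of
strongly base orderable matroids. That is a severe restriction: the graphic matroid of $K_4$ is not strongly base orderable.

\subsection{Algorithms for General Matroids}

The greedy algorithm has ratio $k$ for linear objectives~\cite{Jenkyns76} and $k+1$ for submodular ones~\cite{FNW78}.
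Lee, Sviridenko, and Vondr\'ak~\cite{LSV10} lowered these to $k-1+\epsilon$ and $k+\epsilon$ for intersections.
They also proved that the Hurkens--Schrijver bound holds for {\em unweighted} matroid $k$-parity~\cite{LSV13}.
Linear programming gives ratio 2 for three matroids~\cite{LOSZ20} and $k-1+1/k$ for $k$-matchoids~\cite{CZ26}.

The gap of nearly a factor two between the weighted and unweighted problems has recently been narrowed for large $k$.
Singer and Thiery~\cite{ST25} and Feldman and Ward~\cite{FW26} reduced the coefficient of $k$, and
Singer and Thiery~\cite{ST26} reached $k/2+o(k)$, even for submodular objectives.
They observe that small values of $k$ appear to be harder.
Hajiaghayi and Mittal~\cite{HM26} gave a randomized algorithm for weighted $k$-matchoids with ratio $(1/4+\epsilon)k$
when $k$ is sufficiently large, and proved that the constant $1/4$ is optimal.
They also gave an approximation scheme for weighted matroid 2-parity. We therefore assume $k\ge 3$ throughout.

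\begin{table}[t]
\centering
\caption{\label{tbl:submodular}{\sc Monotone Submodular Objectives}}
\medskip
\begin{tabular}{|c|l|lr|}
\multicolumn{1}{l}{Year} & \multicolumn{1}{l}{Authors} & \multicolumn{2}{l}{Ratio \& Notes}\\\hline
1978 & Fisher, Nemhauser \& Wolsey & $k+1$ & \\\hline
2010 & Lee, Sviridenko \& Vondr\'ak & $k+\epsilon$ & {\sc intersection}\\\hline
2012 & Ward & $(k+3)/2+\epsilon$ & {\sc exchange systems}\\\hline
2026 & Feldman \& Ward & $0.819k+O(\sqrt{k})$ & \\\hline
2026 & Singer \& Thiery & $k/2+o(k)$ & \\\hline
\multicolumn{2}{|c|}{\bf new} & $k/2+1.35$ & $k\ge 3$\\\hline
\end{tabular}
\end{table}

\subsection{New Results}

We prove that Berman's bound holds for weighted $k$-parity in {\em every} matroid. Local search on squared weights,
inserting at most $k$ edges at a time, has ratio $(k+1)/2+\epsilon$ and runs in $\epsilon^{-2}n^{O(k^2)}$ time
(Theorem~\ref{thm:claws}). Larger swaps give ratio $k/2+0.35$ in polynomial time for each fixed $k$ (Theorem~\ref{thm:main}).
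This replaces the $o(k)$ term of~\cite{ST26} by a small absolute constant. For $k=3,4,5$ our ratios are
$1.85$, $2.35$, and $2.85$. The best explicit ratios in Table~\ref{tbl:weighted} are about $2.77$, $3.47$, and $4.16$
for matroid $k$-parity, and $2$, $3+\epsilon$, and $4+\epsilon$ for intersections.

For monotone submodular objectives we obtain ratio $k/2+1.35$ (Theorem~\ref{thm:submodular}).
For all $k\ge 3$ this is smaller than the bounds of both~\cite{LSV10} and~\cite{Ward12}.

The algorithms are those of Berman and Ward, run with general swaps. What is new is the analysis, which has two parts.
The first is a {\em localization} lemma (Lemma~\ref{lem:localize}). Given an arbitrarily large exchange between two matchings
and a set $X$ of elements that it removes, the lemma bounds its value by the values of two others. One inserts only $|X|$
edges, and the other leaves $X$ alone. The second part is a pricing procedure that inserts the optimal
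edges one at a time, cheapest first. It produces a graph of conflicts whose subgraphs need not be valid swaps.
Localization shows that the inequalities we want from these subgraphs hold nonetheless.

\subsection{Remarks on the Techniques and Their Limits}

Localization is derived from the multiple exchange theorem of Brylawski, Greene, and
Woodall~\cite{Brylawski73,Greene73,Woodall74}, by an extremal induction of a type familiar from valuated
matroids~\cite{Murota03}. It differs from the exchange theorems of Oki and Schwarcz~\cite{OS25} in keeping
every inserted edge whole. Our {\em surpluses} and {\em reserves} play much the same role as the transfers and residuals that
Wang, Yu, and Yu~\cite{WYY26} construct for 3-set packing from a fixed conflict graph.
Separating weights into classes with gaps between them is a standard device~\cite{GP13}, and was applied to matroid parity
by Dudeja and Grilnberger~\cite{DG26}.

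We do not reach the unweighted bound $k/2+\epsilon$, and we do not claim that $0.35$ is tight.
The swap size in Theorem~\ref{thm:main} is $2^{k^{O(k)}}$, far too large for practical use.
For sufficiently large $k$ the randomized algorithm of~\cite{HM26} has a better ratio on weighted $k$-matchoids.

\subsection{Organization}

Section~\ref{sect:prelim} defines the local search and proves the exchange lemmas.
Section~\ref{sect:weighted} analyzes it for linear objectives, and Section~\ref{sect:submodular} treats submodular objectives.

\section{Preliminaries}\label{sect:prelim}

Apart from $f$, functions on edges or elements are extended to sets by summation. In particular,
$w^2(F)=\sum_{e\in F}w(e)^2$. We write $M/Y$ for the contraction of $Y$, and $z^+=\max\{z,0\}$.
Edges that are dependent by themselves are discarded.

\begin{lemma}\label{lem:augment}
Let $A$ be a matching, $F\subseteq A$, and $K\subseteq E\setminus A$. If $F\cup K$ is a matching then
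$(A\setminus D)\cup K$ is a matching for some $D\subseteq A\setminus F$ with $|D|\le k|K|$.
\end{lemma}

\begin{proof}
Augment $V(F\cup K)$ from $V(A)$ to an independent set of size at least $|V(A)|$. This set misses at most $|V(K)|\le k|K|$
elements of $V(A)$. Let $D$ be the edges containing them.
\end{proof}

\begin{definition}
An {\em $L$-swap} for a matching $A$ is a pair $(K,D)$ such that $K\subseteq E\setminus A$, $|K|\le L$, $D\subseteq A$, and
$(A\setminus D)\cup K$ is a matching. Let $O$ be another matching and $\phi$ a nonnegative function on $A\cup O$.
We call $A$ {\em $(L,\phi)$-stable against $O$} if $\phi(K)\le\phi(D)$ for every $L$-swap $(K,D)$ with $K\subseteq O$.
\end{definition}

By Lemma~\ref{lem:augment} it is enough to check swaps with $|D|\le kL$, of which there are $n^{O(kL)}$.
If $A$ is stable against $O$, then $A\setminus O$ is stable against $O\setminus A$ in $M/V(A\cap O)$.
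Hence, in bounding $w(O\setminus A)$ by a multiple of $w(A\setminus O)$, we may assume that $A$ and $O$ are disjoint.

The algorithm {\em Square-Search}$(L,\epsilon')$ is as follows. Let $w_{\max}$ be the largest weight, which we may assume is positive.
Put $\theta=\epsilon' w_{\max}/n$ and $\tilde w(e)=\floor{w(e)/\theta}$. Start with $A=\emptyset$ and apply $L$-swaps that increase
$\tilde w^2(A)$ until none exists. Since $\tilde w^2(A)$ is an integer no larger than $n^3/\epsilon'^2$, this takes
$\epsilon'^{-2}n^{O(kL)}$ time. The output is $(L,\tilde w^2)$-stable against an optimal matching $O$.
Suppose that stability implies $\tilde w(O\setminus A)\le\rho\,\tilde w(A\setminus O)$, where $\rho\ge1$. Then, as $w_{\max}\le w(O)$,
\begin{equation}\label{eqn:round}
w(O)\;\le\;\theta\,\tilde w(O)+\theta n\;\le\;\rho\, w(A)+\epsilon' w(O),
\end{equation}
and the algorithm has ratio $\rho/(1-\epsilon')$.

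\subsection{Exchanges Between Two Matchings}\label{sect:exchange}

Fix disjoint matchings $A$ and $O$. The elements of $U=V(A)$ are called {\em slots}. In the analysis we insert whole edges of $O$
but remove individual slots.

\begin{definition}
A set $Q\subseteq O\cup U$ of edges and slots is an {\em exchange} if $(U\setminus Q)\cup V(Q\cap O)$ is independent.
Let $\size{Q}=|Q\cap O|$. An {\em extension} of an exchange $Q$ is a set $T$, disjoint from $Q$, such that $Q\cup T$ is an exchange.
An exchange or extension is {\em elementary} if it has exactly one edge and at most $k$ slots.
\end{definition}

Both $\emptyset$ and $O\cup U$ are exchanges, and an exchange remains one if we add slots to it or delete edges from it.
The lemmas of this subsection use only that $U$ and $V(O)$ are disjoint independent sets, and not the division of $U$ into edges.
The extensions of $Q$ are precisely the exchanges between $U\setminus Q$ and $O\setminus Q$ in $M/V(Q\cap O)$.
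Therefore {\em Lemmas~\ref{lem:basic}--\ref{lem:localize} also hold for the extensions of any fixed exchange}.

\begin{lemma}\label{lem:basic}
Let $R$ be an exchange.
\begin{enumerate}
\item\label{item:trim} {\em Trimming:} $R$ contains an exchange with the same edges and at most $k\size{R}$ slots.
\item\label{item:split} {\em Splitting:} For any partition $K_1,K_2$ of $R\cap O$, there is a partition of $R$ into exchanges
$R_1,R_2$ with $R_i\cap O=K_i$.
\item\label{item:test} Let $g:O\cup U\rightarrow\mathbb{R}$ be nonpositive on $U$. If $g(T)\le 0$ for every elementary exchange $T$,
then $g(R)\le 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part~\ref{item:trim}, augment $(U\setminus R)\cup V(R\cap O)$ from $U$ until its size is at least $|U|$.
At most $k\size{R}$ slots remain outside it.

Part~\ref{item:split} is a form of the multiple exchange theorem, and we include its usual proof. The matroid partition
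theorem~\cite{EF65} says that, given two matroids on $S$ with rank functions $\rk_1$ and $\rk_2$, one can partition $S$ into an independent
set of each if $\rk_1(Y)+\rk_2(Y)\ge|Y|$ for all $Y\subseteq S$.
Let $S=R\cap U$ and let $\rk$ be the rank function of $M/(U\setminus S)$, in which both $S$ and $V(K_1\cup K_2)$ are independent.
For $Y\subseteq S$, submodularity gives
\[
\rk(Y\cup V(K_1))+\rk(Y\cup V(K_2))\;\ge\;\rk(Y)+\rk(Y\cup V(K_1\cup K_2))\;\ge\;|Y|+|V(K_1)|+|V(K_2)|.
\]
So the theorem applies to the contractions of $V(K_1)$ and of $V(K_2)$. It partitions $S$ into $Y_1,Y_2$ such that each
$(U\setminus S)\cup Y_i\cup V(K_i)$ is independent in $M$. Take $R_1=K_1\cup Y_2$ and $R_2=K_2\cup Y_1$.

Part~\ref{item:test} is clear if $\size{R}=0$. Otherwise split $R$ into exchanges with one edge each and trim them.
Trimming does not decrease $g$.
\end{proof}

The next lemma says that whatever a slot is worth to a large exchange can be collected by a {\em single} edge,
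starting from any smaller exchange that avoids the slot.

\begin{lemma}\label{lem:oneslot}
Let $g:O\cup U\rightarrow\mathbb{R}$, let $R$ be an exchange, and let $x\in R\cap U$. Define
\[
\Delta=g(R)-\max\{g(R')\::\: R'\subseteq R\setminus\{x\}\mbox{ is an exchange}\}.
\]
For every exchange $P\subseteq R\setminus\{x\}$ there is an exchange $P'$ with $P\subseteq P'\subseteq R$,
$\size{P'}\le\size{P}+1$, and $g(P')\ge g(P)+\Delta$.
\end{lemma}

\begin{proof}
We use induction on $\size{R}-\size{P}$. If this is at most 1, take $P'=R$.
Otherwise split the extension $R\setminus P$ of $P$ into two extensions, each having an edge. One of them avoids $x$, and
we may delete all but one of its edges. Thus there is an exchange $P_1$ with $P\subseteq P_1\subseteq R\setminus\{x\}$ and
$\size{P_1}=\size{P}+1$. Among all such exchanges choose $P_1$ to maximize $g$.

By induction there is an exchange $P_2$ with $P_1\subseteq P_2\subseteq R$, $\size{P_2}\le\size{P_1}+1$, and $g(P_2\setminus P_1)\ge\Delta$.
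If $P_2\setminus P_1$ consists only of slots, take $P'=P\cup(P_2\setminus P_1)$.
If not, $P_2\setminus P$ has two edges, so it splits into two extensions $T,T'$ of $P$ with one edge each.
Name them so that $x\notin T$. The choice of $P_1$ gives $g(T)\le g(P_1\setminus P)$, and therefore
\[
g(T')\;=\;g(P_2\setminus P)-g(T)\;\ge\;g(P_2\setminus P_1)\;\ge\;\Delta.
\]
Take $P'=P\cup T'$.
\end{proof}

\begin{lemma}[Localization]\label{lem:localize}
Let $g:O\cup U\rightarrow\mathbb{R}$, let $R$ be an exchange, and let $X\subseteq R\cap U$. There are exchanges $T$ and $R_0$ such that
\[
X\subseteq T\subseteq R,\qquad \size{T}\le|X|,\qquad R_0\subseteq R\setminus X,\qquad\mbox{and}\qquad g(R)\le g(T)+g(R_0).
\]
\end{lemma}

\begin{proof}
Changing $g$ on $X$ alters both sides of the last inequality equally, so assume that $g$ is zero on $X$.
Slots of $X$ can now be added to any exchange without changing its value.

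We use induction on $|X|$. If $X=\emptyset$ take $T=\emptyset$ and $R_0=R$. Otherwise pick $x\in X$ and let $R'$ maximize $g$ among
the exchanges contained in $R\setminus\{x\}$. We may assume $X\setminus\{x\}\subseteq R'$.
The inductive hypothesis for $R'$ and $X\setminus\{x\}$ yields exchanges $P$ and $R_0$ with
$X\setminus\{x\}\subseteq P\subseteq R'$, $\size{P}\le|X|-1$, $R_0\subseteq R\setminus X$, and $g(R')\le g(P)+g(R_0)$.
Lemma~\ref{lem:oneslot} enlarges $P$ to an exchange $P'\subseteq R$ with $\size{P'}\le|X|$ and $g(P')\ge g(P)+g(R)-g(R')$.
Take $T=P'\cup\{x\}$.
\end{proof}

Note that $T$ and $R_0$ need not be disjoint and need not cover $R$. Only their values are compared with that of $R$.

\section{Local Search for Weighted Matroid $k$-Parity}\label{sect:weighted}

Keep the disjoint matchings $A$ and $O$, and let $\phi:A\cup O\rightarrow\{0,1,\ldots,W\}$. The reader should think of $\phi$ as $w^2$.
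We compare $O$ with $A$ by means of a procedure that is used only in the analysis.
It runs through {\em levels} $s=0,\ldots,kW$. At the start of level $s$ it holds an exchange $Q_s$ and, for each $a\in A$,
a {\em price} $p_s(a)$ and a {\em reserve} $r_s(a)$. The index $s=kW+1$ refers to the final state.
For a set $C\subseteq A$ of {\em centers}, define $g_s^C$ on edges $o\in O$ and slots $x\in a\in A$ by
\[
g_s^C(o)=\phi(o)+s,\qquad\qquad
g_s^C(x)=\begin{cases}-s&\mbox{if $a\in C$,}\\-p_s(a)&\mbox{if $a\notin C$.}\end{cases}
\]
Write $g_s$ for $g_s^\emptyset$. The procedure has two modes. With {\em fixed prices} let $m_s=1$ for all $s$.
With {\em falling prices} let $m_s=(k^2+1)^{kW+1-s}$. In either mode we assume that $A$ is $(km_0,\phi)$-stable against $O$,
and we maintain Property~\ref{prop:inv}.

\begin{property}\label{prop:inv} (Price Conditions at Level $s$)
\begin{enumerate}
\item\label{item:nonneg} {\em Nonnegativity:} $p_s(a)$ and $r_s(a)$ are integers in $[0,\phi(a)]$ for all $a\in A$.
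\item\label{item:tight} {\em Tightness:} $Q_s$ is a disjoint union of sets $\{o\}\cup N(o)$, where $o\in O$ and $N(o)\subseteq U$.
Such a set that was added at level $j$ has $g_j(\{o\}\cup N(o))=0$.
\item\label{item:dom} {\em Domination:} $g_s^C(T)\le r_s(C)$ for every extension $T$ of $Q_s$ and every $C\subseteq A$ with $|C|\le m_s$.
\end{enumerate}
\end{property}

Domination limits the number of centers but places no limit on the size of $T$.
Tightness lets us charge $\sqrt{\phi(o)}$ to the slots in $N(o)$. If a slot $x\in a$ is added at level $s$, call $p=p_s(a)$ its {\em price}
and $b=(p-s)^+$ its {\em surplus}. Its {\em charge} is
\[
c(p,b)=\max\left\{\sqrt{b},\;\sqrt{p}-\tfrac12\sqrt{p-b}\right\}.
\]

\begin{lemma}\label{lem:edge}
If $\{o\}\cup N(o)$ is added at level $s$ and has $g_s$-value zero, then the total charge of $N(o)$ is at least $\sqrt{\phi(o)}$.
\end{lemma}

\begin{proof}
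Let $\sigma=\sqrt{s}$ and let $q_1,\ldots,q_d$ be the square roots of the prices in $N(o)$, so that $\phi(o)=\sum_i q_i^2-\sigma^2$.
Call $q_i$ {\em heavy} if $q_i>\sigma$ and {\em light} otherwise. A heavy $q_i$ has charge
$\max\{\sqrt{q_i^2-\sigma^2},\,q_i-\sigma/2\}$ and a light one has charge $q_i/2$. We show that these charges sum to at least
$(\sum_i q_i^2-\sigma^2)^{1/2}$, for any nonnegative numbers with $\sum_i q_i^2\ge\sigma^2$.

Suppose that $q_1$ and $q_2$ are both heavy, and put $y=\sum_{i\ge2}q_i^2-\sigma^2\ge0$. Lowering $q_1$ to $\sigma$ reduces the total charge
by at least $q_1-\sigma$. It reduces the target by $\sqrt{q_1^2+y}-\sqrt{\sigma^2+y}\le q_1-\sigma$.
So we may assume that at most one number is heavy.

Let $\ell$ be the sum of the light numbers. Their total charge is $\ell/2$, and their squares sum to at most $\ell\min\{\ell,\sigma\}$.
If no number is heavy we are done, since $\sigma\ell-\sigma^2\le\ell^2/4$. If $q$ is the heavy number, consider
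\[
h(\ell)=\sqrt{q^2-\sigma^2+\ell\min\{\ell,\sigma\}}-\ell/2.
\]
This function is convex on $[0,\sigma]$ and nonincreasing on $[\sigma,\infty)$. Hence $h(\ell)\le\max\{h(0),h(\sigma)\}$,
which is exactly the charge of $q$.
\end{proof}

It remains to put every edge of $O$ into the exchange, and to bound the charge received by each edge of $A$.

\subsection{The Pricing Procedure}

The procedure appears in Figure~\ref{fig:proc}. Think of an elementary extension as costing the prices of its slots
less the $\phi$-value of its edge. Level $s$ absorbs the elementary extensions of cost at most $s$,
and the surplus of each absorbed slot is paid out of the reserve of its $A$-edge.
With falling prices, an $A$-edge whose reserve runs low at an early level offers its remaining slots at a discount.
This is what rules out the worst case of the $(k+1)/2$ bound, in which one slot uses up the whole reserve and the other $k-1$
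are still sold at full price.

\begin{figure}[t]
\centering
\framebox{\begin{minipage}{5.9in}
\underline{Initialization:}\quad $Q_0\leftarrow\emptyset$, and $p_0(a)\leftarrow\phi(a)$, $r_0(a)\leftarrow\phi(a)$ for all $a\in A$.

\medskip
\underline{Level $s$, for $s=0,\ldots,kW$:}
\begin{itemize}
\item[(1)] {\bf Absorption:}
Set $Q\leftarrow Q_s$. While $Q$ has an elementary extension $T=\{o\}\cup N(o)$ with $g_s(T)\ge0$, set $Q\leftarrow Q\cup T$.
Then set $Q_{s+1}\leftarrow Q$ and $B_s\leftarrow Q_{s+1}\setminus Q_s$.
\item[(2)] {\bf Reserve Adjustment:} For all $a\in A$,
\[
r_{s+1}(a)\leftarrow r_s(a)-|a\cap B_s|\cdot(p_s(a)-s)^+.
\]
\item[(3)] {\bf Price Adjustment:} For all $a\in A$,
\[
p_{s+1}(a)\leftarrow\begin{cases}p_s(a)&\mbox{with fixed prices,}\\
\min\{p_s(a),\;r_{s+1}(a)+s+1\}&\mbox{with falling prices.}\end{cases}
\]
\end{itemize}
\end{minipage}}
\caption{\label{fig:proc}The pricing procedure.}
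\end{figure}

\subsection{Analysis and Correctness}

Lemma~\ref{lem:init} establishes Property~\ref{prop:inv} at the outset, and is the only place where the procedure's analysis uses stability.
Lemmas~\ref{lem:adjust} and~\ref{lem:maintain} carry the property from one level to the next.

\begin{lemma}\label{lem:init}
Property~\ref{prop:inv} holds at level $0$.
\end{lemma}

\begin{proof}
Only domination needs proof. Let $T$ be an exchange with $\size{T}\le km_0$ and let $D$ be the set of $A$-edges with a slot in $T$.
Then $(T\cap O,D)$ is a $km_0$-swap, so for any $C$,
\begin{equation}\label{eqn:base}
g_0^C(T)\;\le\;\phi(T\cap O)-\phi(D\setminus C)\;\le\;\phi(D\cap C)\;\le\;r_0(C).
\end{equation}
Taking $C=\emptyset$ and using Lemma~\ref{lem:basic}(\ref{item:test}), we see that $g_0$ is nonpositive on all exchanges.
Now let $R$ be any exchange and $|C|\le m_0$. Apply Lemma~\ref{lem:localize} to $g_0^C$, $R$, and $X=R\cap V(C)$.
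The resulting $T$ has $\size{T}\le|X|\le km_0$, so it satisfies~(\ref{eqn:base}).
The resulting $R_0$ has no slot in $V(C)$, so $g_0^C(R_0)=g_0(R_0)\le0$. Thus $g_0^C(R)\le r_0(C)$.
\end{proof}

\begin{lemma}\label{lem:adjust}
Suppose Property~\ref{prop:inv} holds at level $s\le kW$. Then nonnegativity and tightness hold at level $s+1$.
Moreover, let $T$ be an extension of $Q_{s+1}$, let $C\subseteq A$, and let $Z$ be the set of edges $a\in A\setminus C$ that have a slot in $T$ and
satisfy $p_{s+1}(a)<p_s(a)$. If $|C|+|Z|\le m_s$ then
\begin{equation}\label{eqn:step}
g_{s+1}^C(T)\;\le\;r_{s+1}(C)+\size{T}-|T\cap V(C)|-|Z|.
\end{equation}
\end{lemma}

\begin{proof}
The set $B_s$ is an extension of $Q_s$, so $g_s(B_s)\le0$ by domination. It is also a disjoint union of absorbed sets, each of nonnegative value.
Hence each of them has value zero. This proves tightness, and shows that $g_s(B_s)=0$.

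Next we claim that
\begin{equation}\label{eqn:reserve}
g_s^{F}(T)\le r_{s+1}(F)\qquad\mbox{for every extension $T$ of $Q_{s+1}$ and every $F\subseteq A$ with $|F|\le m_s$.}
\end{equation}
Suppose first that $p_s(a)>s$ for all $a\in F$. Then
\begin{align*}
g_s^F(T)&\le r_s(F)-g_s^F(B_s) && \mbox{domination for $B_s\cup T$}\\
&=r_s(F)-g_s(B_s)-\sum_{a\in F}|a\cap B_s|\,(p_s(a)-s) && \mbox{definition of $g_s^F$}\\
&=r_{s+1}(F) && \mbox{$g_s(B_s)=0$, Reserve Adjustment.}
\end{align*}
Taking $T=\emptyset$ and $F=\{a\}$ gives $r_{s+1}(a)\ge0$ whenever $p_s(a)>s$. All other reserves are unchanged, so nonnegativity holds at level $s+1$.
For a general $F$, remove from $F$ the edges with $p_s(a)\le s$. This cannot decrease the left side of~(\ref{eqn:reserve}) or increase
the right side, which proves the claim.

Finally, apply~(\ref{eqn:reserve}) with $F=C\cup Z$. Each $a\in Z$ has $p_{s+1}(a)-s=r_{s+1}(a)+1$ and $|a\cap T|\ge1$.
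The slots of $T$ outside $V(C\cup Z)$ have unchanged prices. Therefore
\begin{align*}
g_{s+1}^C(T)&=g_s^{C\cup Z}(T)+\size{T}-|T\cap V(C)|-\sum_{a\in Z}|a\cap T|\,(r_{s+1}(a)+1)\\
&\le r_{s+1}(C\cup Z)+\size{T}-|T\cap V(C)|-r_{s+1}(Z)-|Z|,
\end{align*}
which is~(\ref{eqn:step}).
\end{proof}

\begin{lemma}\label{lem:maintain}
Property~\ref{prop:inv} holds for all $s\le kW+1$, and $O\subseteq Q_{kW+1}$.
\end{lemma}

\begin{proof}
Assume the property at level $s\le kW$. By Lemma~\ref{lem:adjust} it suffices to prove domination at level $s+1$.
Note that with fixed prices the set $Z$ of that lemma is always empty.

\paragraph{Case 1: $C=\emptyset$.}
By Lemma~\ref{lem:basic}(\ref{item:test}) we need only consider an elementary extension $T$ of $Q_{s+1}$.
The Absorption step stopped without taking $T$, so $g_s(T)\le-1$ by integrality.
If $Z=\emptyset$ then $g_{s+1}(T)=g_s(T)+1\le0$.
Otherwise prices are falling and $1\le|Z|\le k\le m_s$, so~(\ref{eqn:step}) gives $g_{s+1}(T)\le1-|Z|\le0$.

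\paragraph{Case 2: $1\le|C|\le m_{s+1}$.}
Let $R$ be an extension of $Q_{s+1}$ and put $X=R\cap V(C)$. Lemma~\ref{lem:localize}, applied to $g_{s+1}^C$, gives extensions $T$ and $R_0$ of $Q_{s+1}$.
Since $R_0$ has no slot in $V(C)$, Case~1 shows that $g_{s+1}^C(R_0)\le0$. Hence
\[
g_{s+1}^C(R)\le g_{s+1}^C(T),\qquad T\cap V(C)=X,\qquad \size{T}\le|X|\le k|C|.
\]
Trim $T$ and then put back the slots of $X$. These three statements remain true, and $T$ now has at most $k^2|C|$ slots outside $V(C)$.
With falling prices it follows that $|C|+|Z|\le(k^2+1)m_{s+1}=m_s$. With fixed prices $|C|+|Z|=1=m_s$.
In both modes~(\ref{eqn:step}) applies, and gives
\[
g_{s+1}^C(R)\;\le\;g_{s+1}^C(T)\;\le\;r_{s+1}(C)+\size{T}-|X|\;\le\;r_{s+1}(C).
\]

\medskip
For the last assertion, suppose that $o\notin Q_{kW+1}$. The complement of $Q_{kW+1}$ in $O\cup U$ is an extension of it.
Delete from this extension all edges but $o$, and trim. The result is an elementary extension $T$ with
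$g_{kW}(T)\ge\phi(o)+kW-kW\ge0$, so the last Absorption step would not have stopped.
\end{proof}

By Lemmas~\ref{lem:edge} and~\ref{lem:maintain}, the total charge of all slots is at least $\sum_{o\in O}\sqrt{\phi(o)}$.
Since the final reserves are nonnegative, the surpluses of the slots of any $a\in A$ sum to at most $\phi(a)$.

\begin{lemma}\label{lem:gap1}
Let $A$ and $O$ be any matchings and let $w$ be a nonnegative integer function on $A\cup O$.
If $A$ is $(k,w^2)$-stable against $O$ then $w(O\setminus A)\le\frac{k+1}{2}\,w(A\setminus O)$.
\end{lemma}

\begin{proof}
Assume that $A$ and $O$ are disjoint, and run the procedure with $\phi=w^2$ and fixed prices. For $p>0$ we have
$c(p,b)\le(p+b)/(2\sqrt p)$, because $2\sqrt{pb}\le p+b$ and $\sqrt{p-b}\ge(p-b)/\sqrt p$.
An edge $a$ of positive weight has at most $k$ slots, each of price $w(a)^2$. Their total charge is therefore at most
\[
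\frac{k\,w(a)^2+w(a)^2}{2\,w(a)}=\frac{k+1}{2}\,w(a).
\]
An edge of weight zero receives no charge. Summing over $a\in A$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:claws}
Weighted matroid $k$-parity can be approximated within $(k+1)/2+\epsilon$, for any $\epsilon\in(0,1]$,
in deterministic time $\epsilon^{-2}n^{O(k^2)}$.
\end{theorem}

\begin{proof}
Run {\em Square-Search}$(k,\epsilon/(k+1))$, and apply Lemma~\ref{lem:gap1} and~(\ref{eqn:round}).
\end{proof}

\subsection{A $(k/2+0.35)$-Approximation}

We now let prices fall. Lemma~\ref{lem:node} bounds the resulting charges. The swap size $km_0$ required in this mode depends on $W$,
and Lemma~\ref{lem:gap2} removes that dependence.

We need three facts about the charge function on the domain $0\le b\le p$.
\begin{enumerate}
\item[(C1)] $c(\lambda p,\lambda b)=\sqrt\lambda\,c(p,b)$. Furthermore, $c(p,b)=\sqrt b$ if $b\ge\frac{9}{25}p$, and
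$c(p,b)=\sqrt p-\frac12\sqrt{p-b}$ if $b\le\frac{9}{25}p$. This holds because the concave function
$\sqrt\beta+\frac12\sqrt{1-\beta}$ equals 1 at $\beta=\frac{9}{25}$ and at $\beta=1$.
\item[(C2)] $c$ is nondecreasing in $p$. Where $b\le\frac{9}{25}p$ and $0<p\le1$, its rate of increase is
$\frac{1}{2\sqrt p}-\frac{1}{4\sqrt{p-b}}\ge\frac{3}{16\sqrt p}\ge\frac{3}{16}$.
\item[(C3)] $c(1,b)\le\frac12+\frac{5}{18}b$ for $b\le\frac{9}{25}$. The left side is convex on this interval, and equality holds at both ends.
\end{enumerate}

\begin{lemma}\label{lem:node}
With falling prices, the slots of each $a\in A$ have total charge at most $(k/2+0.346)\sqrt{\phi(a)+1}$.
\end{lemma}

\begin{proof}
List the absorbed slots of $a$ in order of absorption. Let $\pi_i$ and $b_i$ be the price and surplus of the $i$th, divided by $\phi(a)+1$.
Pad the list to length $k$ with pairs $(0,0)$. Both sequences are nonincreasing, $b_i\le\pi_i\le1$, and $\sum_i b_i\le1$. Moreover,
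\begin{equation}\label{eqn:fall}
b_i>b_{i+1}\quad\mbox{implies}\quad \pi_{i+1}\le1-(b_1+\cdots+b_i)+(\pi_i-b_i).
\end{equation}
This is clear if entry $i+1$ is padding. Otherwise let $s$ be the level of slot $i$. Slots of $a$ absorbed at the same level have equal surplus,
so slot $i+1$ is absorbed at a later level, at a price of at most $r_{s+1}(a)+1+s$.
After division by $\phi(a)+1$, the term $r_{s+1}(a)+1$ becomes $1-(b_1+\cdots+b_i)$. The term $s$ becomes $\pi_i-b_i$, since $b_i>0$.

Let $u=1-b_1$ and $\lambda=\min\{1,2u\}$. Then $\pi_2\le\lambda$: if $b_1>1/2$ we have $b_1>b_2$, and~(\ref{eqn:fall}) gives $\pi_2\le2u$.
If $\lambda=0$ the normalized charge is at most 1 and we are done. Otherwise put $\pi_i'=\pi_i/\lambda$ and $b_i'=b_i/\lambda$ for $i\ge2$, and let
$v=u/\lambda=\max\{u,1/2\}$ and $\beta=b_2'$. We have
\[
\pi_i'\le1,\qquad \sum_{i\ge2}b_i'\le v,\qquad \beta\le1-v.
\]
The last inequality is $b_2\le b_1$ when $u\ge1/2$, and follows from $\beta\le v=1/2$ otherwise. We claim that
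\begin{equation}\label{eqn:rest}
\sum_{i\ge2}c(\pi_i',b_i')\;\le\;\frac{k-1}{2}+\frac{5}{18}\,v.
\end{equation}
If $\beta\le9/25$ this follows from (C2) and (C3), so suppose $\beta>9/25$. For $i\ge3$ we then have $b_i'\le v-\beta\le1-2\beta<9/25$.
In particular $b_2>b_3$, and~(\ref{eqn:fall}) gives
\[
\pi_3'\;\le\;v-\beta+(\pi_2'-\beta)\;\le\;2-3\beta\;<\;1.
\]
Since $b_3'\le1-2\beta\le\frac{9}{25}(2-3\beta)$, the rate bound in (C2) applies to $c(p,b_3')$ for all $p\in[2-3\beta,1]$. Hence
\begin{align*}
c(\pi_3',b_3')&\le\tfrac12+\tfrac{5}{18}b_3'-\tfrac{3}{16}(3\beta-1) && \mbox{by (C2) and (C3),}\\
c(\pi_2',\beta)&\le\sqrt\beta\;\le\;\tfrac{3}{10}+\tfrac56\beta && \mbox{tangent at $\beta=\tfrac{9}{25}$,}\\
&\le\tfrac12+\tfrac{5}{18}\beta+\tfrac{3}{16}(3\beta-1) && \mbox{as $\tfrac{3}{10}\le\tfrac{5}{16}$ and $\tfrac56\le\tfrac{5}{18}+\tfrac{9}{16}$.}
\end{align*}
Adding these two bounds, and using (C2) and (C3) for $i\ge4$, proves~(\ref{eqn:rest}).

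By (C1) and (C2) the normalized charge of $a$ is at most $c(1,b_1)+\sqrt\lambda\left(\frac{k-1}{2}+\frac{5}{18}v\right)$, which in turn is at most
\[
\begin{cases}
\frac k2+\frac{5}{18} & \mbox{if $b_1\le\frac{9}{25}$,}\\[1mm]
\sqrt{b_1}+\frac{k-1}{2}+\frac{5}{18}(1-b_1) & \mbox{if $\frac{9}{25}\le b_1\le\frac12$,}\\[1mm]
\sqrt{b_1}+\sqrt{2-2b_1}\left(\frac{k-1}{2}+\frac{5}{36}\right) & \mbox{if $\frac12\le b_1<1$.}
\end{cases}
\]
The second expression is increasing in $b_1$ on its interval, and the third is decreasing on its interval.
The maximum is thus attained at $b_1=1/2$, where it equals $\frac{k-1}{2}+\frac{1}{\sqrt2}+\frac{5}{36}<\frac k2+0.346$.
\end{proof}

\begin{lemma}\label{lem:gap2}
There is an $L_0=2^{k^{O(k)}}$, depending only on $k$, with the following property. Let $A$ and $O$ be any matchings and let $w\ge0$.
If $A$ is $(L_0,w^2)$-stable against $O$ then $w(O\setminus A)\le(k/2+0.347)\,w(A\setminus O)$.
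\end{lemma}

\begin{proof}
Assume that $A$ and $O$ are disjoint. Set $t=10^4k$, $\eta=1/t$, $W=t^{2t+2}$, and $L_0=k(k^2+1)^{kW+1}$.
For an offset $\tau\in\{0,\ldots,t-1\}$ and $i\in\mathbb{Z}$ let $H_i=\eta^{\tau+it}$, and define
\begin{align*}
A_{<i}&=\{a\in A\::\:w(a)>H_i\},\\
A_i&=\{a\in A\::\:H_{i+1}<w(a)\le H_i\},\\
O_i&=\{o\in O\::\:H_{i+1}/\eta<w(o)\le\eta H_i\}.
\end{align*}
An edge of $O$ with positive weight lies outside $\bigcup_i O_i$ for exactly two offsets.
Fix $\tau$ so that $\sum_i w(O_i)\ge(1-2\eta)\,w(O)$.

\paragraph{Heavier edges.}
By Lemma~\ref{lem:augment} we can delete at most $k|A_{<i}|$ edges from $O_i$ to obtain a set $O_i'$ for which $A_{<i}\cup O_i'$ is a matching.
The total weight deleted is at most
\[
\sum_i k|A_{<i}|\,\eta H_i\;=\;k\eta\sum_{a\in A}\;\sum_{i\,:\,H_i<w(a)}H_i\;\le\;2k\eta\,w(A).
\]
Both $A_i$ and $O_i'$ are matchings in $M_i=M/V(A_{<i})$.

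\paragraph{Lighter edges.}
Fix $i$ and write $H=H_{i+1}$. Let $(K,D)$ be an $L_0$-swap for $A_i$ in $M_i$, with $K\subseteq O_i'$.
Apply Lemma~\ref{lem:augment} to the matching $A\setminus D$ with $F=A_{<i}\cup(A_i\setminus D)$. It shows that $(K,D)$ becomes a swap for $A$ in $M$
once we add to $D$ at most $k|K|$ edges of weight at most $H$. By stability,
\begin{equation}\label{eqn:light}
w^2(K)-k|K|H^2\;\le\;w^2(D).
\end{equation}

\paragraph{Rounding.}
Let $\delta=(\eta H)^2$. Put $\phi(a)=\ceil{w(a)^2/\delta}$ for $a\in A_i$, and $\phi(o)=\floor{(w(o)^2-kH^2)/\delta}$ for $o\in O_i'$.
Since $H<w(a)$ and $H<\eta\,w(o)$,
\[
\delta\,(\phi(a)+1)\le(1+2\eta^2)\,w(a)^2\qquad\mbox{and}\qquad \delta\,\phi(o)\ge(1-(k+1)\eta^2)\,w(o)^2.
\]
All $\phi$-values are integers between $0$ and $H_i^2/\delta=W$. By~(\ref{eqn:light}), $A_i$ is $(L_0,\phi)$-stable against $O_i'$ in $M_i$.
We may therefore run the procedure on $A_i$ and $O_i'$ with falling prices. Lemmas~\ref{lem:edge}, \ref{lem:maintain}, and~\ref{lem:node} give
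\[
\sum_{o\in O_i'}\sqrt{\phi(o)}\;\le\;(k/2+0.346)\sum_{a\in A_i}\sqrt{\phi(a)+1}.
\]
Multiply by $\sqrt\delta$ and sum over $i$. The result is
\[
(1-2\eta)\,w(O)\;\le\;\left((k/2+0.346)\sqrt{\frac{1+2\eta^2}{1-(k+1)\eta^2}}\;+\;2k\eta\right)w(A).
\]
As $k\eta=10^{-4}$, the coefficient on the right is at most $k/2+0.3463$. Dividing it by $1-2\eta$ adds less than $0.0003$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$, weighted matroid $k$-parity can be approximated within $k/2+0.35$ in deterministic polynomial time.
The same holds for weighted $k$-matchoids and for the intersection of $k$ matroids.
\end{theorem}

\begin{proof}
Run {\em Square-Search}$(L_0,\epsilon')$ with $\epsilon'=1/(1000k)$. By Lemma~\ref{lem:gap2} and~(\ref{eqn:round}) the ratio is at most
$(k/2+0.347)/(1-\epsilon')<k/2+0.35$.
\end{proof}

\section{Submodular Matroid $k$-Parity}\label{sect:submodular}

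Lemmas~\ref{lem:gap1} and~\ref{lem:gap2} need weights only on the two matchings being compared, and these weights may be chosen after the search ends.
We can therefore combine them with Ward's~\cite{Ward12} method of keeping the solution in order and weighting each edge by its marginal value.

Write $f(e\mid F)=f(F\cup\{e\})-f(F)$ and let $f_{\max}=\max_e f(e\mid\emptyset)$. If $f_{\max}=0$ then $f$ is constant, so assume $f_{\max}>0$
and put $\theta=\epsilon' f_{\max}/n$. The algorithm keeps its matching as a list $A=(a_1,\ldots,a_j)$, initially empty, with weights and potential
\[
w(a_i)=\floor{f(a_i\mid\{a_1,\ldots,a_{i-1}\})/\theta}\qquad\mbox{and}\qquad\Phi(A)=\sum_i w(a_i)^2.
\]
Fix a linear order $\prec$ on $E$. To apply a swap $(K,D)$, delete $D$ from the list, append $K$ in the order $\prec$, and recompute all weights.
The algorithm applies $L$-swaps with $|D|\le kL$ for as long as one of them increases $\Phi$.
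Since $\Phi$ is an integer no larger than $n^3/\epsilon'^2$, it halts in $\epsilon'^{-2}n^{O(kL)}$ time.

Let $A$ be the final list and $O$ an optimal matching. Extend $w$ to each $o\in O\setminus A$ by
\[
w(o)=\floor{f\big(o\mid A\cup\{o'\in O\::\:o'\prec o\}\big)/\theta}.
\]

\begin{lemma}\label{lem:substable}
$A$ is $(L,w^2)$-stable against $O$.
\end{lemma}

\begin{proof}
Let $(K,D)$ be an $L$-swap with $K\subseteq O$ and $|D|\le kL$, and let $A'$ be the list it produces.
An edge of $A\setminus D$ can only lose predecessors in passing from $A$ to $A'$.
The predecessors in $A'$ of an edge $o\in K$ all lie in $A\cup\{o'\in O: o'\prec o\}$.
By submodularity, every edge $e$ of $A'$ has recomputed weight at least $w(e)$. Hence
$\Phi(A')\ge\Phi(A)-w^2(D)+w^2(K)$. The algorithm has halted, so $\Phi(A')\le\Phi(A)$, and $w^2(K)\le w^2(D)$ follows.
\end{proof}

\begin{theorem}\label{thm:submodular}
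For every fixed $k\ge3$, monotone submodular matroid $k$-parity can be approximated within $k/2+1.35$ in deterministic polynomial time.
For any $\epsilon\in(0,1]$ it can be approximated within $(k+3)/2+\epsilon$ in deterministic time $\epsilon^{-2}n^{O(k^2)}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:substable}, \ref{lem:gap1}, and~\ref{lem:gap2} we have $w(O\setminus A)\le\rho\,w(A)$, where $\rho=(k+1)/2$ if $L=k$ and
$\rho=k/2+0.347$ if $L=L_0$. Then
\begin{align*}
f(O)&\le f(A\cup O) && \mbox{monotonicity}\\
&\le f(A)+\theta\,w(O\setminus A)+\theta n && \mbox{the marginals of $O\setminus A$ telescope}\\
&\le f(A)+\rho\,\theta\,w(A)+\epsilon' f(O) && \mbox{$f_{\max}\le f(O)$}\\
&\le(1+\rho)f(A)+\epsilon' f(O) && \mbox{$\theta\,w(A)\le f(A)-f(\emptyset)$.}
\end{align*}
The ratio is thus at most $(1+\rho)/(1-\epsilon')$. Take $L=L_0$ and $\epsilon'=1/(1000k)$ for the first statement,
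and $L=k$ and $\epsilon'=\epsilon/(k+3)$ for the second.
\end{proof}

\end{document}
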